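# A short proof of the integral test and the Erdős–Révész law for reflected Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński and Liu proved a zero–one integral test and an Erdős–Révész type law of the iterated logarithm for the stationary queue fed by a Gaussian process with stationary increments. We give one short proof of both results under the same hypotheses. We cut time into polynomially long blocks, decouple them by Slepian's inequality, and reduce the problem to the longest run of failures in independent trials. The argument uses no discretization estimates and no Berman inequality. It also gives a last-passage law for general monotone boundaries.

## 1. Introduction

### The theorems

Let $(X(t))_{t\in\mathbb R}$ be a centered Gaussian process with continuous paths, stationary increments and $X(0)=0$. As in [KL], we assume the following about $\sigma^2(t)=\operatorname{Var}X(t)$.

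- **AI.** $\sigma^2(t)\sim A_\infty t^{2\alpha}$ as $t\to\infty$, with $A_\infty>0$ and $\alpha\in(0,1)$. The function $\sigma^2$ is positive and $C^2$ on $(0,\infty)$, and its first two derivatives are ultimately monotone.
- **AII.** $\sigma^2(t)\sim A_0t^{2\alpha_0}$ as $t\downarrow0$, with $A_0>0$ and $\alpha_0\in(0,1]$.

Fix $c>0$ and put $\lambda=1-\alpha$. The stationary reflected process is
$$Q(t)=\sup_{s\le t}\big(X(t)-X(s)-c(t-s)\big).$$
For $u>0$ define
$$\psi(u)=\mathbb P\Big(\sup_{[0,u]}Q>u\Big),\qquad \rho(u)=\frac{\psi(u)}u,\qquad m(u)=\inf_{\ell>0}\frac{u+c\ell}{\sigma(\ell)}.$$
Bounded values of $\ell$ contribute only $O(1/u)$ to $1/m(u)=\sup_\ell\sigma(\ell)/(u+c\ell)$. So AI gives
$$m(u)\sim au^\lambda,\qquad a=A_\infty^{-1/2}\min_{\tau>0}(1+c\tau)\tau^{-\alpha}.\tag{1}$$
The function $m$ is concave, nondecreasing and unbounded, hence continuous and strictly increasing.

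A *boundary* is a positive nondecreasing function $f$ on some interval $[T,\infty)$. Put
$$\Lambda_f(t)=\int_T^t\rho(f(s))\,ds,\qquad \xi_f(t)=\sup\{s\in[T,t]:Q(s)\ge f(s)\}.$$
We write "i.o." for "at arbitrarily large times". The two main theorems of [KL] are the following.

**Theorem 1.** *For every boundary $f$, the probability $\mathbb P(Q(t)>f(t)\text{ i.o.})$ is $0$ or $1$ according as $\Lambda_f(\infty)$ is finite or infinite.*

Let $\gamma=2\lambda/\alpha$ if $\alpha\ge1/2$, and $\gamma=2(1+\alpha_0-2\alpha)/\alpha_0$ if $\alpha<1/2$. For $p>0$ and large $t$, define $f_p$ and $h_p$ by
$$\frac{m(f_p(t))^2}2=\log t+\Big(\frac{\gamma-1}{2\lambda}-p\Big)\log\log t,\qquad h_p(t)=\frac{p\log\log t}{\rho(f_p(t))}.$$

**Theorem 2.** *Almost surely,*
$$\liminf_{t\to\infty}\frac{\xi_{f_p}(t)-t}{h_p(t)}=-1\quad(p>1),\qquad \liminf_{t\to\infty}\frac{\log(\xi_{f_p}(t)/t)}{h_p(t)/t}=-1\quad(0<p\le1).$$

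### Previous work

Integral tests of this kind for stationary Gaussian processes are due to Watanabe [W] and Qualls and Watanabe [QW]. Last-passage laws were proved by Erdős and Révész [ER] for Brownian motion and by Shao [S] for stationary Gaussian processes. Dębicki and Kosiński [DK] proved Theorems 1 and 2 for fractional Brownian input. Kosiński and Liu [KL] extended their method to AI–AII, and theirs is the only proof in this generality that I know.

That proof starts from the exact tail asymptotics of Dębicki and Liu [DL]. It localizes a two-parameter Gaussian field near its points of maximal variance and places it on a fine grid. It then needs an estimate of the discretization error, a discrete version of the exact asymptotics, and three estimates of multiple sums arising from Berman's inequality. The ranges $p>1$ and $p\le1$ use different subsequences.

### What is new

The main contribution is a simpler proof. Both theorems follow from one statement, which also appears to be new.

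**Theorem 3.** *Let $f$ be a boundary with*
$$\liminf_{t\to\infty}\frac{m(f(t))^2}{2\log t}\ge1.\tag{H}$$
*If $\Lambda_f(\infty)<\infty$, then almost surely $Q(t)<f(t)$ for all large $t$. If $\Lambda_f(\infty)=\infty$, then almost surely $Q(t)>f(t)$ i.o., and*
$$\limsup_{t\to\infty}\frac{\Lambda_f(t)-\Lambda_f(\xi_f(t))}{\log\Lambda_f(t)}=1.\tag{2}$$

The proofs of Theorems 1 and 3 use no exact tail asymptotics. Theorem 2 is (2) with $f=f_p$. The formula of [DL] for $\psi$, which is the source of the exponent $\gamma$ and is also quoted without proof in [KL], enters only at the end, to evaluate the deterministic integral $\Lambda_{f_p}$.

### Standard tools

We use four classical facts; see [AT, Chapters 1–2] for the first three and [Pr] for the last. All Gaussian families are centered, and their suprema can be taken over countable sets.

- **Dudley.** If $Y$ is a continuous Gaussian process on $[0,1]$ with $\|Y(x)-Y(y)\|_2\le b|x-y|^\beta$ and $\beta>0$, then $\mathbb E\sup_{x,y}|Y(x)-Y(y)|\le C_\beta b$.
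- **Borell–TIS.** If a Gaussian family $G$ has variances at most $v$ and $\mathbb E\sup G\le b$, then $\mathbb P(\sup G>x)\le e^{-(x-b)^2/(2v)}$ for $x\ge b$.
- **Slepian.** If $G$ and $G'$ have the same variances and each covariance of $G$ is at least the corresponding covariance of $G'$, then $\mathbb P(\sup G\le x)\ge\mathbb P(\sup G'\le x)$.
- **Log-concavity.** The function $x\mapsto\mathbb P(\sup G\le x)$ is log-concave, because Gaussian measures are log-concave.

The letter $C$ denotes constants that may change from line to line, and $\Psi$ is the standard normal tail function.

## 2. Estimates for the queue

Following [Pi], put
$$W_u(s,t)=\frac{X(t)-X(s)}{u+c(t-s)},\qquad s\le t.$$
Then $Q(t)>u$ if and only if $\sup_sW_u(s,t)>1$. Also, $Q(t)\ge u$ implies $\sup_sW_u(s,t)\ge1$. By the definition of $m$ and by AI,
$$\|W_u(s,t)\|_2\le\frac1{m(u)},\qquad\text{and}\qquad \|W_u(s,t)\|_2\le C(t-s)^{-\lambda}\ \text{ if }t-s\ge\tfrac12.\tag{3}$$

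**Lemma 1.** *Let $u,v\ge1$.*

*(a) $\mathbb E\sup\{W_u(s,t):0\le t\le u,\ s\le t\}\le C/m(u)$.*

*(b) If $t'-t\ge d\ge1$, then $|\operatorname{Cov}(W_u(s,t),W_v(s',t'))|\le Cd^{-\lambda}(u^{-\lambda}+d^{-\lambda})$.*

*(c) For each $\varepsilon>0$ there is $r\in(0,1)$ such that, for all large $u$,*
$$m(u)^2\operatorname{Cov}(W_u(s,t),W_u(s',t'))\le r\qquad\text{whenever }t'-t\ge\varepsilon u.$$

*Proof.* (a) Let $\beta=\min(\alpha,\alpha_0)$. By AI–AII, $\sigma(Rh)\le CR^\alpha h^\beta$ for $R\ge1$ and $0\le h\le1$. By Dudley's bound, the expected oscillation of $X$ on an interval of length $R\ge1$ is at most $CR^\alpha$.

For $j\ge0$, consider the pairs with $2^ju\le u+t-s<2^{j+1}u$. For these pairs, $s$ and $t$ lie in $[u-2^{j+1}u,u]$, and the denominator of $W_u$ is at least $\min(1,c)2^ju$. So the expected supremum is at most $C\sum_{j\ge0}(2^ju)^{-\lambda}\le C/m(u)$.

(b) If $t'-s'\ge d/2$, use (3), (1) and the Cauchy–Schwarz inequality. Otherwise $s'-t\ge d/2$, and
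$$\operatorname{Cov}\big(X(t)-X(s),X(t')-X(s')\big)=\frac12\int_s^t\!\!\int_{s'}^{t'}(\sigma^2)''(y-x)\,dy\,dx.$$
If $g(x)=O(x^b)$ and $g'$ is ultimately monotone, then $g'(x)=O(x^{b-1})$, since $g'(x)$ lies between the difference quotients of $g$ on $[x/2,x]$ and $[x,2x]$. Applying this twice gives $|(\sigma^2)''(x)|\le Cx^{-2\lambda}$ for $x\ge1/2$. The double integral is therefore at most $Cd^{-2\lambda}(t-s)(t'-s')$ in absolute value. The product of the denominators of $W_u$ and $W_v$ is at least $c^2(t-s)(t'-s')$, which proves (b).

(c) Suppose not. Then along some sequence $u\to\infty$ there are pairs $m(u)W_u(s,t)$, $m(u)W_u(s',t')$ with $t'-t\ge\varepsilon u$ whose covariance tends to $1$. Both variances then tend to $1$ as well. By stationarity we may take $t=0$. By (3) and (b), the numbers $s,s',t'$ are $O(u)$. Pass to a subsequence on which $(s,s',t')/u\to(x,x',y)$, where $x\le0$, $x'\le y$ and $y\ge\varepsilon$.

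By AI and (1), the covariance matrix of the pair converges to that of
$$b\,(B(0)-B(x)),\qquad b'\,(B(y)-B(x')),$$
where $b,b'>0$ and $B$ is fractional Brownian motion of index $\alpha$. These two variables have variances and covariance $1$. So they are equal almost surely, and $x'<y$. This expresses $B(y)$ linearly through values of $B$ at earlier times. That is impossible, because the values of $B$ at distinct nonzero times are linearly independent. ∎

Write $m=m(u)$. Cover $[0,L]$ by intervals of length $u$, and apply Borell–TIS to $mW_u$ on each of them, using (a). For large $u$, all $L\ge0$ and $x\in[1/2,1]$, this gives
$$\mathbb P\Big(\sup_{0\le t\le L,\ s\le t}W_u(s,t)>x\Big)\le(L/u+1)\,e^{-(xm-C)^2/2}.\tag{4}$$
Considering a single increment of $X$ gives a matching lower bound for $\psi$. Thus
$$\psi(u)\ge\Psi(m)\ \text{ for all }u>0,\qquad \psi(u)=e^{-(1+o(1))m^2/2}\ \text{ as }u\to\infty.\tag{5}$$

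The next lemma shows that $\rho(u)$ is the rate of exceedances of level $u$, without computing that rate. Put $\psi_L(u)=\mathbb P(\sup_{[0,L]}Q>u)$.

**Lemma 2.** *Fix $\varepsilon,\theta\in(0,1)$. For all large $u$ and all $0\le L\le e^{\theta m^2/2}$,*
$$(1-\varepsilon)L\rho(u)-\psi(u)\le\psi_L(u)\le L\rho(u)+\psi(u).$$

*Proof.* The upper bound is the union bound.

For the lower bound, place $n=\lfloor L/((1+\varepsilon)u)\rfloor$ intervals of length $u$ in $[0,L]$, separated by gaps of length $\varepsilon u$. Let $D_i$ be the event that $Q$ exceeds $u$ on the $i$-th interval, so $\mathbb P(D_i)=\psi(u)$.

Suppose that all covariances of $mW_u(s,t)$ and $mW_u(s',t')$, with $t$ in interval $i$ and $t'$ in interval $j$, are at most $r$. The sums of these variables have variance at most $2+2r$ and expected supremum at most $2C$. On $D_i\cap D_j$ their supremum exceeds $2m$. So Borell–TIS gives
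$$\mathbb P(D_i\cap D_j)\le e^{-(m-C)^2/(1+r)}.$$
By Lemma 1(c), a fixed $r<1$ works for all $i\ne j$. By Lemma 1(b), we may replace it by $Cu^{-\lambda}$ when $|i-j|>u$. Hence, uniformly in $i$ and $L$,
$$\sum_{j\ne i}\mathbb P(D_i\cap D_j)\le2u\,e^{-(m-C)^2/(1+r)}+e^{\theta m^2/2}e^{-(1-o(1))m^2}=o(\psi(u)).$$
The last step uses (5) and $\log u=o(m^2)$. Bonferroni's inequality now gives $\psi_L(u)\ge(1-o(1))n\psi(u)$. This suffices, since $1/(1+\varepsilon)>1-\varepsilon$. ∎

## 3. Decoupling by Slepian's inequality

Comparison with a family that has a common Gaussian summand is a classical device; see [MY]. Muirhead [Mu] uses such a summand to fix the sign of cross-covariances in a decoupling inequality for two events. The following version handles any number of suprema at once.

**Lemma 3.** *Let $(G_{k,x})$ be a centered Gaussian family, with $k$ in a finite set $K$ and $x$ in a countable set depending on $k$. Put $M_k=\sup_xG_{k,x}$. Suppose that $\eta>0$ and $\delta_k>0$ satisfy*
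$$\mathbb P(M_k\le1-\eta)\ge\tfrac12,\qquad|\operatorname{Cov}(G_{j,x},G_{k,y})|\le\delta_j\delta_k\quad(j\ne k).$$
*Then $\mathbb P(M_k=1)=0$, and*
$$\Big|\,\mathbb P(M_k\le1\ \forall k\in K)-\prod_{k\in K}\mathbb P(M_k\le1)\Big|\le\frac8\eta\sum_{k\in K}\delta_k.$$

*Proof.* Let $F$ be the distribution function of $M_k$. On $[1-\eta,\infty)$ the function $\log F$ is concave and nondecreasing, with values in $[-\log2,0]$. So $\log F$, and hence $F$, is $(2/\eta)$-Lipschitz on $[1-\eta/2,\infty)$. It follows that
$$\mathbb P(|M_k-1|\le z)\le4z/\eta\qquad\text{for all }z\ge0,\tag{6}$$
the bound being trivial for $z\ge\eta/4$.

Let $M_k'$ be the suprema of mutually independent copies of the families $(G_{k,x})_x$. Let $\zeta$ and $(\zeta_k)$ be standard normal variables, independent of each other and of everything else. Slepian's inequality gives
$$\mathbb P(M_k+\delta_k\zeta\le1\ \forall k)\ \ge\ \mathbb P(M_k'+\delta_k\zeta_k\le1\ \forall k),$$
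$$\mathbb P(M_k+\delta_k\zeta_k\le1\ \forall k)\ \le\ \mathbb P(M_k'+\delta_k\zeta\le1\ \forall k).$$
Indeed, in each line the two Gaussian families have the same covariances within each $k$. For $j\ne k$, the first line uses $\operatorname{Cov}(G_{j,x},G_{k,y})+\delta_j\delta_k\ge0$, and the second uses $\operatorname{Cov}(G_{j,x},G_{k,y})\le\delta_j\delta_k$.

Apply (6) conditionally on the added normal variables. Deleting those variables changes each of the four probabilities by at most $(4/\eta)\,\mathbb E|\zeta|\sum_k\delta_k$. Since $\mathbb E|\zeta|\le1$, the lemma follows. ∎

## 4. Proof of Theorem 3

Write $\Lambda=\Lambda_f$ and $\xi=\xi_f$. Fix $N=10/\lambda$. For large integers $k$, put
$$t_k=k^N,\qquad J_k=[t_k,t_{k+1}],\qquad I_k=[t_k+k^{N/2},\,t_{k+1}].$$
Then $|I_k|\sim|J_k|\sim Nk^{N-1}$. Define
$$M_k=\sup_{t\in I_k,\ s\le t}W_{f(t)}(s,t),\qquad q_k=\mathbb P(M_k>1),\qquad\mu_k=\Lambda(t_{k+1})-\Lambda(t_k).$$
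The supremum can be taken over a fixed countable set, because $X$ is continuous and $f$ has at most countably many discontinuities. Note that $M_k>1$ if and only if $Q>f$ somewhere on $I_k$.

By (H) and (5), uniformly in $t\ge t_{k-1}$,
$$\tfrac12m(f(t))^2\ge(N-o(1))\log k,\qquad\psi(f(t))\le k^{-N+o(1)}.\tag{7}$$
In particular $\mu_k\le k^{-1+o(1)}$. So $\mu_k\to0$ and $\Lambda(t_k)=O(\sqrt k)$.

### Step 1. The blocks are almost independent

Let $\eta=1/(4N)$, so that $N(1-\eta)^2>N-1/2$. Apply (4) with $u=f(t_k)$, and use (7) and the monotonicity of $f$. For large $k$ and every interval $J\subset J_k$, we get
$$\mathbb P\Big(\sup_{t\in J,\ s\le t}W_{f(t)}(s,t)>1-\eta\Big)\le(|J|+1)\,k^{-N+1/2}.\tag{8}$$
Taking $J=I_k$ shows that $\mathbb P(M_k>1-\eta)\to0$.

For $j<k$, the intervals $I_j$ and $I_k$ are at distance at least $k^{N/2}$. By Lemma 1(b), the covariances between the two corresponding families are at most $Ck^{-5}\le j^{-2}k^{-2}$ in absolute value, for large $k$. So Lemma 3 applies with $\delta_k=k^{-2}$. For every finite nonempty set $K$ of large integers, the event $E_K=\{M_k\le1\ \forall k\in K\}$ satisfies
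$$\Big|\,\mathbb P(E_K)-\prod_{k\in K}(1-q_k)\Big|\le\frac C{\min K}.\tag{9}$$

For $J=J_k\setminus I_k$, the bound (8) is summable in $k$. Also $M_k\ne1$ almost surely, by Lemma 3. So by Borel–Cantelli, almost surely, for all large $k$,
$$M_k\le1\quad\Longrightarrow\quad Q<f\text{ throughout }J_k.\tag{10}$$

### Step 2. The zero–one law

For $t\in J_{k-1}$ and $t'\in J_{k+1}$, monotonicity of $f$ and stationarity of $Q$ give
$$\psi_{|I_k|}(f(t'))\le q_k\le\psi_{|I_k|}(f(t)).$$
By (7), Lemma 2 applies to both sides with $\theta=1-1/(2N)$ and any fixed $\varepsilon$. Averaging over $t$ and $t'$ yields
$$(1-o(1))\mu_{k+1}-k^{-2}\le q_k\le(1+o(1))\mu_{k-1}+k^{-2}.\tag{11}$$

If $\Lambda(\infty)<\infty$, then $\sum q_k<\infty$. By Borel–Cantelli and (10), almost surely $Q(t)<f(t)$ for all large $t$.

From now on let $\Lambda(\infty)=\infty$. Then $\sum q_k=\infty$, and (9) gives $\mathbb P(M_k\le1\ \forall k\ge j)\le C/j$. These events increase with $j$, so they all have probability zero. Hence, almost surely, $Q(t)>f(t)$ i.o. and $\xi(t)\to\infty$.

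### Step 3. The longest run

For large $x$ and $z\ge1$, let
$$K(x,z)=\{k:x\le\Lambda(t_k)<x+z\}.$$
All the following estimates hold as $x\to\infty$, uniformly in $z\ge1$. Since $\mu_k\to0$, the set $K(x,z)$ is a nonempty integer interval $\{j,\dots,l\}$ with
$$\Lambda(t_j)=x+o(1),\qquad\Lambda(t_{l+1})=x+z+o(1).\tag{12}$$
Summing (11), and using $q_k\to0$ and $x\le\Lambda(t_j)\le C\sqrt j$, we obtain
$$\prod_{k\in K(x,z)}(1-q_k)=e^{-(1+o(1))z},\qquad\frac1{\min K(x,z)}=O(x^{-2}).\tag{13}$$
Fix $\varepsilon\in(0,1)$.

*Upper bound in (2).* By (9) and (13), the event $E_{K(n,(1+\varepsilon)\log n)}$ has probability at most $n^{-1-\varepsilon+o(1)}+O(n^{-2})$, which is summable in $n$. So almost surely, for every large integer $n$, there is a time $s$ with $Q(s)>f(s)$ and
$$n\le\Lambda(s)\le n+(1+\varepsilon)\log n+1.$$
Given a large $t$, take $n=\lfloor\Lambda(\xi(t))\rfloor+1$. The corresponding $s$ exceeds $\xi(t)$, so it exceeds $t$ by the definition of $\xi$. Therefore
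$$\Lambda(t)-\Lambda(\xi(t))\le(1+\varepsilon)\log(\Lambda(t)+1)+2.$$

*Lower bound in (2).* For a large integer $n$, consider the disjoint sets
$$K_i=K\big(n+i\log n,\ (1-\varepsilon)\log n\big),\qquad0\le i<\lfloor n/\log n\rfloor.$$
Let $S_n$ be the number of events $E_{K_i}$ that occur. By (13),
$$w_n:=\sum_i\prod_{k\in K_i}(1-q_k)=n^{\varepsilon+o(1)}\to\infty.$$
Apply (9) to each $K_i$ and to each union $K_i\cup K_{i'}$ with $i\ne i'$. There are $o(n^2)$ such sets, and each error is $O(n^{-2})$. So
$$\mathbb ES_n=w_n+o(1),\qquad\mathbb ES_n^2\le w_n^2+w_n+o(1).$$
Hence $\mathbb P(S_n>0)\ge(\mathbb ES_n)^2/\mathbb ES_n^2\to1$. By Fatou's lemma, almost surely $S_n>0$ for infinitely many $n$.

For such a large $n$, choose $K_i=\{j,\dots,l\}$ for which $E_{K_i}$ occurs, and put $t=t_{l+1}$. By (10), $\xi(t)\le t_j$. By (12),
$$\Lambda(t)-\Lambda(\xi(t))\ge(1-\varepsilon)\log n-o(1),\qquad\log\Lambda(t)\sim\log n.$$

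Letting $\varepsilon\downarrow0$ along a sequence in both bounds proves (2). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** We use the usual truncation of the boundary, as in [W]. For large $t$, define $g$ by
$$m(g(t))^2=2\log t-\sqrt{\log t}.$$
This is a boundary satisfying (H). If $f\ge g$ eventually, then Theorem 3 applies to $f$ and we are done.

Otherwise $f(t)<g(t)$ for arbitrarily large $t$. Let $h$ be either $f$ or $\max(f,g)$. At each such $t$ we have $h\le g(t)$ on $[T,t]$. So by (5) and (1), along these times,
$$\Lambda_h(t)\ge(t-T)\,\frac{\Psi(m(g(t)))}{g(t)}\ge\frac{e^{\frac12\sqrt{\log t}}}{(\log t)^C}\longrightarrow\infty.$$
The choice $h=f$ shows that $\Lambda_f(\infty)=\infty$. The choice $h=\max(f,g)$ satisfies (H), so Theorem 3 gives $Q(t)>h(t)\ge f(t)$ i.o., almost surely. ∎

For $f(t)=b(\log t)^{1/(2\lambda)}$, equations (1) and (5) give $\rho(f(t))=t^{-a^2b^{2\lambda}/2+o(1)}$. So Theorem 1 also yields the corollary of [KL]:
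$$\limsup_{t\to\infty}\frac{Q(t)}{(\log t)^{1/(2\lambda)}}=\Big(\frac2{a^2}\Big)^{1/(2\lambda)}\quad\text{a.s.}$$

**Proof of Theorem 2.** The function $f_p$ is eventually increasing and satisfies (H). It remains to rewrite (2) in terms of $h_p$.

For this we use the formula of Dębicki and Liu [DL, Theorems 3.1–3.3, part (ii), with $\beta=1$ and $T_u=u$]. They state it for the time-reversed queue, which has the same $\psi$. Under AI–AII it says that, for some constant $\kappa_0\in(0,\infty)$,
$$\psi(u)\sim\kappa_0\,u^{\gamma-\lambda}\,\Psi(m(u))\qquad(u\to\infty).$$
By (1), $\rho(u)$ is therefore asymptotic to a positive multiple of $u^{\gamma-1}m(u)^{-2}e^{-m(u)^2/2}$.

Substitute $u=f_p(t)$, and write $\Lambda=\Lambda_{f_p}$ and $\xi=\xi_{f_p}$. For some $\kappa>0$ we get
$$t\rho(f_p(t))\sim\kappa(\log t)^{p-1},\qquad\Lambda(t)\sim\frac\kappa p(\log t)^p,\qquad\log\Lambda(t)\sim p\log\log t.$$
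In particular $\Lambda(\infty)=\infty$, so (2) holds almost surely. It implies $\Lambda(\xi(t))\sim\Lambda(t)$, that is, $\log\xi(t)\sim\log t$. Hence $s\rho(f_p(s))\sim t\rho(f_p(t))$ uniformly for $s\in[\xi(t),t]$, and
$$\frac{\Lambda(t)-\Lambda(\xi(t))}{\log\Lambda(t)}=(1+o(1))\,\frac{t\rho(f_p(t))}{p\log\log t}\int_{\xi(t)}^t\frac{ds}s=(1+o(1))\,\frac{\log(t/\xi(t))}{h_p(t)/t}.$$
So (2) gives, for every $p>0$,
$$\liminf_{t\to\infty}\frac{\log(\xi(t)/t)}{h_p(t)/t}=-1\quad\text{a.s.}$$
This is the assertion for $p\le1$. If $p>1$, then $h_p(t)/t\to0$, so $\xi(t)/t\to1$. Then $\log(\xi(t)/t)=(1+o(1))(\xi(t)-t)/t$, which gives the assertion for $p>1$. ∎
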